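\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Subgroups of Jacobians over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\A{\mathbf{A}}
\def\Ga{\mathbf{G}_a}
\def\Gm{\mathbf{G}_m}
\def\arrow{\rightarrow}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\m{\mathfrak{m}}
\def\spl{\mathrm{sp}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
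\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

A classical way to study an abelian variety is to place it inside the Jacobian of a smooth curve. Over an imperfect field there are more curves to work with, because a regular projective curve $X$ need not be smooth. Such curves appear as generic fibers of fibrations of smooth surfaces in characteristic $p$. The Jacobian $\Pic^0_{X/k}$ is still a smooth connected commutative group, but it need not be proper. It can be a wound unipotent group. It can also be a {\it pseudo-abelian variety} in the sense of Totaro, that is, a smooth connected group with no nontrivial smooth connected affine normal subgroup. Totaro constructed large families of pseudo-abelian varieties, and gave one example in each odd characteristic of a non-proper one that is a Jacobian \cite[Example 3.1]{Totaro}. Which groups are contained in Jacobians of regular curves, or more generally in Picard schemes of normal projective varieties?

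One obstruction is well known. The Jacobian of a geometrically integral regular curve contains neither $\Ga$ nor $\Gm$, and in fact it has no nontrivial unirational subgroup \cite[Proposition 9.2.4]{BLR}, \cite[section 2.6]{Overkamp}. We find two further obstructions. They come from non-smooth subgroup schemes, and they cannot be seen on points over separable extensions. We then show that the list is complete for every field $k$ with $[k:k^p]=p$. This covers all global and local fields of characteristic $p$, and the function field of any curve over a perfect field of characteristic $p$.

\begin{definition}
\label{adm}
Suppose that $[k:k^p]=p$, and let $R$ denote Weil restriction from $k^{1/p}$ to $k$. A commutative group scheme of finite type over $k$ is {\it admissible} if, over the separable closure of $k$, it has no subgroup scheme isomorphic to any of the five groups
$$\Ga,\qquad \Gm,\qquad \cV=(R\Gm)/\Gm,\qquad \cN=R\alpha_p,\qquad \cM=R\mu_p.$$
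\end{definition}

The main result is that a commutative group scheme embeds in the Jacobian of a geometrically integral regular projective curve {\it if and only if} it is admissible (Theorem \ref{main}). The same condition describes the subgroups of Picard schemes of geometrically integral normal projective varieties of any dimension. The group is not assumed to be smooth, connected, affine, or of exponent $p$.

This determines how far pseudo-abelian varieties over these fields come from curves. The original examples of Raynaud, inseparable Weil restrictions of abelian varieties, {\it never} lie in such a Picard scheme. On the other hand, a pseudo-abelian variety whose unipotent quotient has dimension less than $p-1$ always does (Corollary \ref{raynaud}). Every pseudo-abelian variety has a canonical quotient which has the same rational points and lies in a Jacobian (Corollary \ref{minimal}). Finally, every smooth connected commutative group that contains no torus has a finite \'etale cover inside a Jacobian (Corollary \ref{cover}). We do not obtain a classification when $[k:k^p]>p$, where there are more obstructions (Example \ref{higher}).

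It was known that a wound group of dimension 1 and positive genus embeds in the Jacobian of its own regular completion \cite{KMT, Achet}. Brion studied which groups are Picard varieties of non-normal varieties, using pinching \cite{BrionPic}. That method is not available for regular curves, and we build our curves as parameter spaces for extensions of the given group by $\Gm$.

The proof draws on several earlier ideas. Its starting point is the group $\Ext^2(\Ga,\Gm)$, which Totaro proposed to compute \cite[Question 7.4]{Totaro} and which Rosengarten computed for $[k:k^p]=p$ \cite{RosTate}. The groups $\cV$ and $\cN$ are the building blocks of Rosengarten's permawound groups \cite{RosPerma}. Section \ref{operators} is a concrete form of Kato's duality for relatively perfect unipotent groups \cite{Kato}. Using that duality, Overkamp and Suzuki showed that a smooth wound group has no nonzero unirational subgroup exactly when its dual is connected \cite{OS}, and Proposition \ref{connected} extends one direction of their result to groups that need not be smooth or affine. Relative perfection forgets $\cN$ and $\cM$, however, and so it cannot decide whether a homomorphism is an embedding.

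\section{Notation}
\label{notation}

Until Example \ref{higher}, $k$ is a field of characteristic $p>0$ with $[k:k^p]=p$ and separable closure $k_s$. Fix $t\in k-k^p$, and let $l=k(t^{1/p})$. A {\it group} is a commutative group scheme of finite type over a field, and a {\it subgroup} is a closed subgroup scheme. Groups form an abelian category. We write
$$E^i(G)=\Ext^i(G,\Gm)$$
for Yoneda Ext in that category. A {\it Jacobian} means the group $\Pic^0_X$ of a geometrically integral regular projective curve $X$.

The $p$th power map $R\Ga\arrow\Ga$ is given in coordinates by
$$\varphi(x_0,\ldots,x_{p-1})=x_0^p+tx_1^p+\cdots+t^{p-1}x_{p-1}^p.$$
It is bijective on $k$-points. We have $\cN=\{\varphi=0\}\subset R\Ga$ and $\cM=\{\varphi=1\}\subset R\Gm$. The groups $\cV,\cN,\cM$ are connected of dimension $p-1$, and
$$\cN/\alpha_p\cong(\Ga)^{p-1},\qquad \cM/\mu_p\cong\cV\cong\{x\in(\Ga)^p:\varphi(x)=x_{p-1}\}$$
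\cite[proofs of Lemmas 6.3 and 7.1]{Totaro}. The last isomorphism is due to Oesterl\'e.

If a group maps onto a finite group, then some finite subgroup already maps onto it \cite[Theorem 1.1]{BrionExt}. Using Frobenius kernels as well, we see that every group $G$ has a finite subgroup $\Phi$ with $G/\Phi$ smooth and connected. Every finite group embeds in an abelian variety \cite[Th\'eor\`eme 3.1.1]{BBM}. Every group is an extension of an abelian variety by an affine group \cite[Lemme IX.2.7]{Raynaud}, and an affine group is an extension of a unipotent group by a group of multiplicative type. Over $k_s$, a nonzero group contains $\alpha_p$, $\Z/p$, or $\mu_\ell$ for some prime $\ell$, possibly equal to $p$.

A group is {\it torus-free} if it contains no nonzero torus. This property passes to subgroups, quotients, extensions, and larger fields. A smooth connected torus-free group is an extension of a unipotent group by an abelian variety \cite[Proposition 2.2]{BrionAnti}.

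A group is {\it split} if it is an iterated extension of copies of $\Ga$. Quotients of split groups are split. So every group $G$ has a largest split subgroup $G_{\spl}$, and $G/G_{\spl}$ contains no $\Ga$. A split group killed by $p$ is a vector group $(\Ga)^n$.

We call a group {\it additive} if it embeds in a vector group, or equivalently if its Verschiebung is zero. An additive group $G$ is the kernel of a surjection $(\Ga)^n\arrow(\Ga)^m$. Every homomorphism $G\arrow\Ga$ then extends to $(\Ga)^n$, and $G_{\spl}$ is a direct factor of $G$ \cite[IV.3.6.6--6.8]{DG}. Smooth connected groups killed by $p$ are additive \cite[section B.1]{CGP}. So is any extension of a vector group by $\alpha_p$ or $\Z/p$, because its Verschiebung factors through a homomorphism from a vector group to a finite group (as in \cite[section 2]{RosPerma}).

We have $E^1(\Ga)=E^1(\Gm)=0$, and $E^1(B)=B^\vee(k)$ for an abelian variety $B$. For a finite group $A$ with Cartier dual $A^\vee$ and any $k$-scheme $S$, we have $\Ext^1_S(A,\Gm)=H^1(S,A^\vee)$, in flat cohomology.

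A line bundle $L$ on $G$ is {\it primitive} if $m^*L\cong\pi_1^*L\otimes\pi_2^*L$ on $G\times G$, where $m$ is the group law. If $G$ is smooth, connected, and torus-free, over any field, then $E^1(G)$ is the group of primitive line bundles on $G$. Indeed, all units on powers of $G$ are constant by Rosenlicht's unit theorem, and that is all that the proof in \cite[Lemma 9.2]{Totaro} requires.

\section{The five excluded groups}

\begin{theorem}
\label{main}
Let $k$ be a field with $[k:k^p]=p$, and let $G$ be a commutative group scheme of finite type over $k$. The following are equivalent.

(1) $G$ is isomorphic to a subgroup of $\Pic^0_X$ for some geometrically integral regular projective curve $X$ over $k$.

(2) $G$ is isomorphic to a subgroup of $\Pic_Y$ for some geometrically integral normal projective variety $Y$ over $k$.

(3) $G$ is admissible.
\end{theorem}

The proof is completed in section \ref{construction}. We begin by showing that the five groups cannot even map to an admissible group.

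\begin{lemma}
\label{five}
Suppose that $k$ is separably closed. A group $G$ is admissible if and only if every homomorphism from $\Ga$, $\Gm$, $\cV$, $\cN$, or $\cM$ to $G$ is zero.
\end{lemma}

It follows that admissibility passes to extensions as well as subgroups. It also follows that an iterated extension of copies of the five groups has no nonzero homomorphism to an admissible group.

\begin{proof}
We have to show that a nonzero quotient of one of the five groups by a nonzero subgroup $H$ again contains one of the five. This is clear for $\Ga$ and $\Gm$.

If $H\subset\cV\subset(\Ga)^p$, choose a subgroup $A\subset H$ of order $p$. Let $L$ be the line in $(\Ga)^p$ spanned by a nonzero point or tangent vector of $A$. Since $\varphi$ has no nontrivial zero over $k$, the group $\cV\cap L$ has order $p$, and so it equals $A$. Hence $\cV/A\cong(\Ga)^p/L$, as observed in \cite[Example 9.10]{Totaro}. So $\cV/H$ is split.

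If $H\subset\cN$, then $H$ contains a copy of $\alpha_p$, since $\cN$ is unipotent and $\cN(k)=0$. Such a subgroup is determined by its Lie algebra, which is a $k$-line in $l$. Multiplication by an element of $l^*$ preserves $\cN$ and moves this subgroup to the standard $\alpha_p$. So $\cN/H$ is split.

Finally, $\cM(k)$ is trivial. Also $\cM$ contains no $\alpha_p$, because the $p$th power operation on its Lie algebra is that of the field $l$. Since $\cM/\mu_p$ is unipotent, a nonzero subgroup $H\subset\cM$ contains the standard $\mu_p$. So $\cM/H$ is a quotient of $\cV$.
\end{proof}

\section{Frobenius and the Cartier operator}
\label{operators}

In sections \ref{operators} to \ref{families}, $k$ is separably closed. Here we reduce the computation of $E^1(G)$ for additive groups $G$ to linear algebra over a noncommutative ring.

Let $F\colon k\arrow k$ be the $p$th power map. Define $C\colon k\arrow k$ by $C(\varphi(x))=x_{p-1}$. This is the Cartier operator, if we identify $a\in k$ with $a\,dt\in\Omega^1_k$. Let $\cD$ be the ring generated by the field $k$ and two symbols $F$ and $C$, with the relations
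$$Fa=a^pF,\qquad Ca^p=aC,\qquad CaF=C(a),\qquad \sum_{i=0}^{p-1}t^iFCt^{p-1-i}=1$$
for $a\in k$. These relations hold for the operators just defined, and so $\cD$ acts on $k$. Reversing all products while exchanging $F$ and $C$ preserves the set of relations. So $\cD$ has an anti-involution $*$ which fixes $k$ and exchanges $F$ and $C$. For a matrix $P$ over $\cD$, we write $P^*$ for the transposed matrix with $*$ applied to each entry.

Homomorphisms of vector groups are matrices over $k[F]$. In particular, $\varphi$ is the row $(t^iF)_{0\leq i<p}$. It is invertible over $\cD$, with inverse the column whose entries are $\lambda_i=Ct^{p-1-i}$. More generally, let $\varphi_r$ be the row $(t^jF^r)_{0\leq j<p^r}$. We use the same symbol for a direct sum of copies of $\varphi_r$. With that convention, $\varphi_{r+1}=\varphi_r\varphi$ up to the order of the variables. So $\varphi_r$ is invertible over $\cD$, and the entries of its inverse are products of $r$ of the $\lambda_i$. Also, the group scheme $\ker(\varphi_r)$ is an iterated extension of copies of $\cN$.

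By the relation $CaF=C(a)$, for any matrix $P$ over $\cD$, the matrix $P\varphi_r$ has entries in $k[F]$ when $r$ is large. A nonzero element of $k[F]$ acts nontrivially on $k$, and so $\cD$ acts faithfully on $k$.

The following lemma is close to the quantifier elimination theorem of Dellunde, Delon, and Point for separably closed fields viewed as modules \cite{DDP}.

\begin{lemma}
\label{linear}
Let $P$ be an $m\times n$ matrix over $\cD$, viewed as a map $k^{\oplus n}\arrow k^{\oplus m}$.

(1) If a row $h$ over $\cD$ vanishes on the kernel of $P$, then $h=AP$ for some row $A$ over $\cD$.

(2) If no nonzero row $A$ over $\cD$ has $AP=0$, then $P$ is surjective.
\end{lemma}

\begin{proof}
Multiplying on the right by $\varphi_r$, we can assume that $P$ and $h$ have entries in $k[F]$. Let $\m$ be the set of rows over $k[F]$ of the form $AP$, with $A$ over $\cD$. Since $k[F]$ is a left principal ideal domain, $\m$ is a free left $k[F]$-module of finite rank $s$. Let $P_1$ be a matrix whose rows are a basis.

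If $g\in\m$ has zero linear part, then each $\lambda_ig$ lies in $\m$, and $g=\sum t^iF\lambda_ig$. So the coordinates of $g$ in our basis lie in $k[F]F$. It follows that the linear parts of the rows of $P_1$ are linearly independent over $k$. Therefore $P_1\colon(\Ga)^n\arrow(\Ga)^s$ is smooth, and it is surjective on $k$-points. By construction, $P=BP_1$ and $P_1=B'P$ for some matrices $B$ and $B'$ over $\cD$.

In (1), $h$ vanishes on the $k$-points of the smooth group $\ker(P_1)$, and hence on that group. So $h$ factors through $P_1=B'P$. In (2), the equation $(BB'-1)P=0$ gives that $BB'=1$. So $B$ is surjective, and hence so is $P=BP_1$.
\end{proof}

For $a\in k$, consider the Yoneda product of the extension $z^p-z=atx$ of $\Ga$ by $\Z/p$ with the class of $t$ in $\Ext^1(\Z/p,\Gm)=k^*/(k^*)^p$. This gives a map $k\arrow E^2(\Ga)$. The group $E^2(\Ga)$ injects into $\Ext^2(\Ga,\Gm)$ computed for fppf sheaves, which is the primitive part of $\Br(\A^1_k)$, and our product maps to the cyclic algebra $[atx,t)$ \cite[Remark 7.5 and the following discussion]{Totaro}. Rosengarten showed that, for $[k:k^p]=p$, the map $a\,dt\mapsto[atx,t)$ is an isomorphism from $\Omega^1_k$ to that primitive part \cite[Proposition 2.7.6]{RosTate}. Therefore
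$$E^2(\Ga)\cong k.$$
Pulling back by a scalar is multiplication by that scalar. Pulling back by $F$ is the operator $C$, by the relations $[b^p,t)=[b,t)$ and $[t^jb^p,t)=0$ for $0<j<p$. So pulling back by any homomorphism $P$ of vector groups is given by $P^*$.

Let $G$ be the kernel of a surjection $P\colon(\Ga)^n\arrow(\Ga)^m$. The long exact sequence for Ext now gives that
\begin{equation}
\label{formula}
E^1(G)=\ker(P^*\colon k^{\oplus m}\arrow k^{\oplus n}),
\end{equation}
and that the image of $E^2((\Ga)^n)$ in $E^2(G)$ is $\coker(P^*)$. For example, $E^1(\cN)=0$, since $\varphi^*$ is invertible. For $\cV$, the equations $P^*a=0$ say that $\lambda_0a=a$ and $\lambda_ia=0$ for $i>0$, which means that $a=a^p$. So $E^1(\cV)=\Z/p$.

We also need the tower that defines relative perfection \cite{Kato}, in a simple case. Let $Z$ be a smooth connected additive group of dimension $d$, and choose an \'etale homomorphism $Z\arrow(\Ga)^d$ by linear projection. Let $Z_r$ be its pullback by $\varphi_r\colon(\Ga)^{dp^r}\arrow(\Ga)^d$. Then $Z_r$ is smooth, and it is an extension of $Z$ by an iterated extension of copies of $\cN$. So $Z_r$ is connected. The map $Z_r(k)\arrow Z(k)$ is bijective, and we have surjections $Z_{r+1}\arrow Z_r$.

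\begin{lemma}
\label{additive}
Let $G$ be the kernel of a surjection $P\colon(\Ga)^n\arrow(\Ga)^m$.

(1) If $G$ contains no $\Ga$, then $P^*$ is surjective.

(2) If $G$ is admissible and not zero, then $E^1(G)\neq0$.

(3) Suppose that $G$ is admissible or that $G(k)$ is finite. Choose $r$ so that $P^*\varphi_r$ has entries in $k[F]$, and let $Z$ be the maximal smooth subgroup of its kernel, so that $Z(k)\cong E^1(G)$. Then $Z$ is connected.
\end{lemma}

\begin{proof}
For (1), suppose that $AP^*=0$. Then $PA^*=0$. So $A^*\varphi_r$ is, for large $r$, a homomorphism from a vector group to $G$. It must be zero, and so $A=0$. Now apply Lemma \ref{linear}(2).

For (2), suppose that $E^1(G)=0$. Then $P^*$ is bijective by (1), and its inverse is a matrix over $\cD$ by Lemma \ref{linear}(1). So $P$ is invertible over $\cD$. For large $r$, $B=P^{-1}\varphi_r$ is a homomorphism of vector groups. It is bijective on $k$-points, and hence surjective. Since $PB=\varphi_r$, it maps $\ker(\varphi_r)$ onto $G$. By Lemma \ref{five}, $G=0$.

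For (3), let $\nu\subset k$ be the kernel of $C-1$. We first show that a column $B$ over $\cD$ with $B(\nu)\subset G(k)$ must vanish on $\nu$. The map $x\mapsto a=\varphi(x)$ identifies $\cV(k)$ with $\nu$, and we have $\lambda_{p-1}a=a$ and $\lambda_ia=x_i$. So a product of $s$ of the operators $\lambda_i$ sends $a$ either to $a$, or to a shorter product applied to one of $x_0,\ldots,x_{p-2}$. Form the tower $\cV_s$ using the \'etale projection to these $p-1$ coordinates. Then $\varphi_s^{-1}(a)$ is given by $p$-polynomials in the coordinates of $\cV_s$. Writing $B=(B\varphi_s)\varphi_s^{-1}$ with $s$ large, we see that $B|_\nu$ comes from a homomorphism $\cV_s\arrow(\Ga)^n$. Since $\cV_s$ is smooth, this homomorphism maps into $G$. It is zero by Lemma \ref{five} if $G$ is admissible, and by the connectedness of $\cV_s$ if $G(k)$ is finite.

Suppose now that $Z$ is not connected. Then there is a surjection $Z\arrow\Z/p\subset\Ga$, which extends to the ambient vector group. So there is a row $h$ over $\cD$ that maps $\ker(P^*)$ onto $\F_p$. By Lemma \ref{linear}(1), $(F-1)h=AP^*$ for some row $A$. Applying $*$ gives that
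$$h^*(C-1)=PA^*.$$
Thus $A^*$ maps $\nu$ into $G(k)$, and so it vanishes on $\nu$. By Lemma \ref{linear}(1) again, $A^*=B(C-1)$ for some column $B$. The operator $C-1$ is surjective on $k$, because it sends $t^{p-1}z^p$ to the separable polynomial $z-t^{p-1}z^p$. So we can cancel it, and $h^*=PB$. Then $h=B^*P^*$ vanishes on $\ker(P^*)$, a contradiction.
\end{proof}

\section{Vanishing of $\Ext^2$}

The next result says that an extension by $\Gm$ of a subgroup $H\subset G$ extends to $G$, as long as $G/H$ contains neither $\Ga$ nor $\Gm$.

\begin{proposition}
\label{vanishing}
If a group $G$ over $k$ contains neither $\Ga$ nor $\Gm$, then $E^2(G)=0$.
\end{proposition}

\begin{proof}
Any element of $E^2(G)$ is the boundary of some $\xi\in E^1(G_1)$, for some exact sequence $0\arrow G_1\arrow G_2\arrow G\arrow0$.

Suppose first that $G$ is finite. Then we can replace $G_2$ by a finite subgroup that maps onto $G$. The restriction $H^1(k,G_2^\vee)\arrow H^1(k,G_1^\vee)$ is surjective, because $H^2(k,G^\vee)=0$ over a separably closed field. So the boundary of $\xi$ is zero.

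Suppose next that $G$ is an abelian variety. The class $\xi$ vanishes on the maximal torus of $G_1$, and so we can divide by that torus. Then $G_1$ is an extension of an abelian variety by a group of finite exponent. By Poincar\'e reducibility, $\Ext^1(G,G_1)$ is torsion. So $E^2(G)$ is torsion. Its $n$-torsion is the cokernel of $E^1(G)\arrow E^1(G[n])$, that is, of the Kummer map $G^\vee(k)\arrow H^1(k,G^\vee[n])$. That cokernel is zero because $H^1(k,G^\vee)=0$.

The main step is to show that for {\it every} group $G$ killed by $p$, the restriction $E^2(G)\arrow E^2(G_{\spl})$ is injective. There is a finite subgroup $\Phi\subset G$ such that $G/\Phi$ is a vector group, since a high Frobenius twist of a smooth connected unipotent group is split. We use induction on the order of $\Phi$, the case $\Phi=0$ being trivial. Choose a subgroup $A\subset\Phi$ of order $p$. Let $Q=G/A$, and let $H\subset G$ be the inverse image of the vector group $Q_{\spl}$. Then $H_{\spl}=G_{\spl}$.

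We claim that $E^2(H)=E^2(H_{\spl})$. If $A=\mu_p$, this holds because $H\cong\mu_p\times Q_{\spl}$. Otherwise $H$ is additive, and so $H=H_{\spl}\times H'$, where $H'$ contains no $\Ga$. Write $H'$ as the kernel of a surjection $P\colon(\Ga)^n\arrow(\Ga)^m$. Since $E^2(A)=0$, every class in $E^2(H)$ is pulled back from $Q_{\spl}$, and hence so is every class in $E^2(H')$. The homomorphism $H'\arrow Q_{\spl}$ extends to $(\Ga)^n$. So $E^2(H')=\coker(P^*)$, which is zero by Lemma \ref{additive}(1). This proves the claim.

Let $\gamma\in E^2(G)$ vanish on $G_{\spl}$, and hence on $H$. Since $E^2(A)=0$, $\gamma$ is the pullback of some $\zeta\in E^2(Q)$. The restriction of $\zeta$ to $Q_{\spl}$ pulls back to zero on $H$, and so it is the boundary of an element of $E^1(A)$. Subtracting the boundary of that element in $E^2(Q)$, we can assume that $\zeta$ vanishes on $Q_{\spl}$. By induction $\zeta=0$, and so $\gamma=0$.

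In general, a group that contains neither $\Ga$ nor $\Gm$ is an extension of an abelian variety by an affine group $H$ of finite exponent. The prime-to-$p$ part of $H$ is finite. Each quotient $H[p^{i+1}]/H[p^i]$ embeds in $H[p]$, and so it contains no $\Ga$. The result follows from the cases already treated.
\end{proof}

\section{Families of extensions by the multiplicative group}
\label{families}

A {\it family} on a group $G$ is a commutative extension $\cE$ of $G\times S$ by $\Gm$ over a smooth connected quasi-projective $k$-variety $S$. An element of $E^1(G)$ is {\it algebraically trivial} if it can be written as $\cE_y-\cE_x$ for some family and some points $x,y\in S(k)$. Taking products of parameter spaces shows that these elements form a subgroup. By Bertini's theorem, we can always take $S$ to be a curve.

\begin{proposition}
\label{connected}
Let $G$ be an admissible group over $k$. Let $\mu\subset G$ be a finite subgroup of multiplicative type, possibly zero, and let $Q=G/\mu$. Then every element of $E^1(Q)$ is algebraically trivial.
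\end{proposition}

Quotients of admissible groups are often not admissible, so some care is needed in breaking $Q$ into pieces.

\begin{lemma}
\label{filtration}
The group $Q$ has a filtration $0=Q_0\subset Q_1\subset\cdots\subset Q_n=Q$ such that $Q_n/Q_{n-1}$ is an abelian variety, and each other successive quotient is finite of multiplicative type, or additive and admissible, or additive with finitely many $k$-points.
\end{lemma}

\begin{proof}
Choose an affine subgroup $H\subset G$ containing $\mu$ such that $G/H$ is an abelian variety. Let $D$ be the largest subgroup of multiplicative type in $H$. It is finite and contains $\mu$. It suffices to filter the unipotent group $U=H/D$.

We first check that $U$ is admissible. Otherwise it contains a subgroup $W$ isomorphic to $\Ga$, $\cN$, or $\cV$. Since $\Hom(W,\Gm)=0$, the inverse image of $W$ in $H$ is classified by an element of
$$\Ext^1(W,D)=\Hom(D^\vee(k),E^1(W)).$$
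If this element is zero, then $W$ lifts to $H$. If not, then $W\cong\cV$ and $E^1(W)=\Z/p$. In that case the extension comes from a nontrivial extension of $\cV$ by a subgroup $\mu_p\subset D$. Such an extension is unique up to automorphisms of $\mu_p$, and $\cM$ is one, since $\cM(k)$ is trivial. So $H$ contains $\cM$. Either way, we contradict the admissibility of $G$.

The groups $U[p^{i+1}]/U[p^i]$ embed in $U[p]$. So it remains to filter an admissible unipotent group $U$ killed by $p$. The identity component of its maximal smooth subgroup is additive and admissible, and the quotient $T$ has finitely many $k$-points.

If $T$ is smooth, it is filtered by copies of $\Z/p$. Otherwise, over the perfect closure of $k$, the quotient of $T$ by its reduced subgroup is a nonzero infinitesimal unipotent group, which maps onto $\alpha_p$. So there is a nonzero homomorphism $T\arrow R_{k'/k}\alpha_p$ for some finite extension $k'$ of $k$. Its image is additive and has only one $k$-point. Its kernel is a smaller subgroup of $T$, and we finish by noetherian induction.
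\end{proof}

\begin{proof}[Proof of Proposition \ref{connected}]
We prove the statement for every group $Q$ with a filtration as in Lemma \ref{filtration}, by induction on its length. For an abelian variety, use the Poincar\'e bundle. In general, the classes pulled back from $Q/Q_1$ are algebraically trivial by induction. So it suffices to show that every element of $E^1(Q_1)$ is the restriction of an algebraically trivial element of $E^1(Q)$.

If $Q_1$ is of multiplicative type, then $E^1(Q_1)=0$. Otherwise, write $Q_1=\ker(P)$, and let $Z$ be the smooth connected group of Lemma \ref{additive}(3), so that $Z(k)=E^1(Q_1)$. Let $k'$ be a separable closure of the union of the function fields $k(Z_s)$. It is a filtered union of smooth $k$-algebras. Each coordinate at one stage of the tower is $\varphi$ of coordinates at the next stage, and so $t$ is a $p$-basis for $k'$. Thus all our results apply over $k'$, with the same formula for $C$.

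The group $Q/Q_1$ contains neither $\Ga$ nor $\Gm$, since none of its successive quotients does. This remains true over $k'$, because an embedding over $k'$ would spread out over a smooth $k$-variety and specialize to a $k$-point. By (\ref{formula}), the generic point in $Z(k')$ defines a class in $E^1((Q_1)_{k'})$. By Proposition \ref{vanishing}, that class extends to $Q_{k'}$.

The resulting extension spreads out to a family $\cE$ on $Q$, over a connected variety $S$ which is \'etale over some $Z_s$. The identification (\ref{formula}) of our class is an equality of Yoneda extensions, and so it is expressed by a finite diagram of groups. We can assume that this diagram spreads out over $S$ too. Then, for each $x\in S(k)$, the restriction of $\cE_x$ to $Q_1$ is the image of $x$ in $Z(k)$.

The set $S(k)$ maps onto the $k$-points of a nonempty open subset of the smooth connected group $Z_s$. Every element of $Z_s(k)=Z(k)$ is a difference of two such points. This completes the proof.
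\end{proof}

\section{Groups that do not occur in Jacobians}

\begin{proposition}
\label{necessary}
Every Jacobian over $k$ is admissible.
\end{proposition}

\begin{proof}
A regular curve stays regular over $k_s$, and so we can assume that $k$ is separably closed. Let $J=\Pic^0_X$. For a nonempty open subset $W$ of affine space, $\Pic(X)\arrow\Pic(W\times X)$ is surjective, because $X$ is regular. So every morphism $W\arrow J$ is constant. This is the known argument that excludes $\Ga$, $\Gm$, and $\cV$.

Normalize the Poincar\'e bundle on $J\times X$ at a $k$-point of $X$. It then defines a commutative extension $\cE$ of $J\times X$ by $\Gm$ over $X$. For a nonzero finite subgroup $A\subset J$, the restriction of $\cE$ to $A$ is nontrivial, since its underlying line bundle is. So it gives a nontrivial $A^\vee$-torsor over $X$.

Suppose that $\cM\subset J$. Taking $A=\mu_p\subset\cM$ gives a connected \'etale $\Z/p$-covering $X'\arrow X$. The curve $X'$ is regular and geometrically integral. The kernel of $\Pic^0_X\arrow\Pic^0_{X'}$ contains $A$, and by descent it is the finite group $\Hom(\Z/p,\Gm)=\mu_p$. So $\cM/\mu_p=\cV$ embeds in $\Pic^0_{X'}$, which we have ruled out.

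Suppose that $\cN\subset J$. Taking $A=\alpha_p\subset\cN$ gives a nontrivial $\alpha_p$-torsor over $X$. Since $X$ is normal, the torsor is nontrivial over $K=k(X)$. So on an open subset it has the form $w^p=g$, with $g\in K-K^p$. Its fiber over any $k$-point $x$ is trivial, because that fiber comes by restriction from $E^1(\cN)=0$. That is, $g(x)\in k^p$ for all but finitely many $x\in X(k)$.

Let $z$ be an \'etale coordinate on an open subset of $X$, and write $dg=u\,dt+v\,dz$ in the module of absolute differentials of $K$. For all but finitely many $x\in X(k)$, we have
$$0=d(g(x))=u(x)\,dt+v(x)\,d(z(x))$$
in $\Omega^1_k$. Since $k$ is separably closed, $z(x)$ takes all but finitely many values in $k$. The infinitely many points with $z(x)\in k^p$ show that $u=0$. The points with $z(x)\notin k^p$ then show that $v=0$. So $dg=0$, contradicting that $g\notin K^p$.
\end{proof}

\section{Construction of embeddings}
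\label{construction}

A family of extensions over an open curve gives a homomorphism to the Jacobian of its regular completion. We arrange for the homomorphism to be nonzero on a given subgroup by making the family vary on that subgroup.

\begin{lemma}
\label{hom}
Let $k$ be separably closed, and let $G$ be a smooth connected torus-free group. Let $\cE$ be a family on $G$ over a curve $S$ with regular completion $X$. Then the line bundle underlying $\cE$ extends to a line bundle $L$ on $G\times X$ which is primitive in the variable $G$, and so it defines a homomorphism $f\colon G\arrow\Pic^0_X$.

Let $x\in S(k)$. If $f$ vanishes on a subgroup $A$, then $\cE_s-\cE_x$ restricts to zero on $A$ for every point $s$ of $S$, including the generic point.
\end{lemma}

\begin{proof}
The line bundle extends because $G\times X$ is regular, and we can choose the extension $L$ to be trivial on $0\times X$. The line bundle $m^*L\otimes\pi_1^*L^{-1}\otimes\pi_2^*L^{-1}$ is trivial on $G\times G\times S$. Since $G\times G$ is geometrically integral, it is therefore pulled back from $X$. Restricting to $(0,0)\times X$ shows that it is trivial.

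Suppose that $f$ factors through $Q=G/A$. Pull back the Poincar\'e bundle, normalized at $x$, to a line bundle $L'$ on $Q\times X$. Then $L'_s$ is primitive, and its pullback to $G$ is $L_s\otimes L_x^{-1}$. By section \ref{notation}, $\cE_s-\cE_x$ comes from $E^1(Q_{k(s)})$. So it is zero on $A$.
\end{proof}

\begin{lemma}
\label{unipotent}
Let $k$ be separably closed, and let $G$ be a smooth connected admissible group. Let $A\subset G$ be isomorphic to $\alpha_p$ or $\Z/p$. Then some homomorphism from $G$ to a Jacobian is nonzero on $A$.
\end{lemma}

\begin{proof}
Let $H\subset G$ be the inverse image of $(G/A)_{\spl}$. The subgroup $pH$ of $G$ is a quotient of the split group $H/A$, and so it is zero. Hence $H/A$ is a vector group, and $H$ is additive. By Lemma \ref{additive}(2), $E^1(H)\neq0$. The restriction $E^1(H)\arrow E^1(A)$ is injective, since $E^1(H/A)=0$. The restriction $E^1(G)\arrow E^1(H)$ is surjective, by Proposition \ref{vanishing} applied to $G/H$.

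So some $\xi\in E^1(G)$ is nonzero on $A$. By Proposition \ref{connected}, $\xi=\cE_y-\cE_x$ for a family over a curve. Now apply Lemma \ref{hom}.
\end{proof}

This argument cannot detect $\mu_\ell$, because $E^1(\mu_\ell)=0$ over a separably closed field. We look instead for a family whose restriction to $\mu_\ell$ has nontrivial monodromy.

\begin{lemma}
\label{multiplicative}
Let $k$ be separably closed, and let $G$ be a smooth connected admissible group. Let $A\subset G$ be isomorphic to $\mu_\ell$, for any prime $\ell$. Then some homomorphism from $G$ to a Jacobian is nonzero on $A$.
\end{lemma}

\begin{proof}
Let $Q=G/A$, and let $\epsilon\in E^1(Q)$ be the class obtained from $G$ by the inclusion $\mu_\ell\subset\Gm$. Since $G$ has no characters, $\epsilon$ has order $\ell$ and generates the kernel of $E^1(Q)\arrow E^1(G)$, over every extension field of $k$.

By Proposition \ref{connected} and Lemma \ref{hom}, there are a regular curve $X$ and a line bundle $L$ on $Q\times X$, primitive in the variable $Q$, such that $\epsilon=L_y\otimes L_x^{-1}$ for some smooth points $x,y\in X(k)$. Let $J=\Pic^0_X$ and $j=O(y-x)\in J(k)$. The Deligne pairing of $L$ with the Poincar\'e bundle on $X\times J$ is a line bundle $\cP$ on $Q\times J$. (See \cite{Elkik} for this pairing on singular curves.) The pairing is bilinear, and pairing with $O(y)$ is restriction to $y$. So $\cP$ is primitive in each variable, and its restriction to $Q\times j$ is $\epsilon$.

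We next replace $J$ by a quotient in which $j$ has finite order. Let $\Gamma$ be the identity component of the Zariski closure of $\Z j$. Since $J$ is torus-free, a multiple of $j$ lies in an abelian subvariety of $J$, and so $\Gamma$ is an abelian variety. The restriction of $\cP$ to $Q\times\Gamma$ is classified by a homomorphism $u\colon Q\arrow\Gamma^\vee$. Let $B$ be its image. Choose a positive multiple $n$ of $\ell$ with $nj\in\Gamma(k)$. The image $b$ of $nj$ under the surjection $\Gamma\arrow B^\vee$ generates a dense subgroup of $B^\vee$. But $b\in E^1(B)$ pulls back to $n\epsilon=0$ on $Q$, and so it comes from a character of the torus-free group $\ker(u)$. So $b$ has finite order, and hence $B=0$.

Thus $\cP$ is trivial on $Q\times\Gamma$. Being primitive, it is trivial on all geometric fibers of the smooth proper morphism $Q\times J\arrow Q\times(J/\Gamma)$. So it descends to a line bundle on $Q\times(J/\Gamma)$, again primitive in each variable.

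Let $K=k(J/\Gamma)$, and let $\xi\in E^1(Q_K)$ be the generic fiber of this line bundle. Translation by $j$ gives an automorphism $\tau$ of $K$ of finite order, with
$$\tau\xi=\xi+\epsilon.$$
So the pullback of $\xi$ to $G_K$ is $\tau$-invariant. An extension of $G_K$ by $\Gm$ has no nontrivial automorphisms. Hence the pullback descends to a class $\xi_0\in E^1(G_{K_0})$, where $K_0$ is the fixed field of $\tau$. If $\xi_0$ were zero on $A$, it would come from some $\zeta\in E^1(Q_{K_0})$. Then $\xi-\zeta$ would be a multiple of $\epsilon$, and $\xi$ would be $\tau$-invariant, which is false. So $\xi_0$ restricts to a nonzero element of $\Ext^1_{K_0}(A,\Gm)=H^1(K_0,\Z/\ell)$.

Spread $\xi_0$ out to a family on $G$ over a smooth variety $S$ with function field $K_0$. Its restriction to $A$ is a connected \'etale $\Z/\ell$-covering of $S$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, this covering stays connected over some smooth connected curve in $S$. Over that curve, the family is nonzero on $A$ at the generic point and zero on $A$ at each $k$-point. Lemma \ref{hom} gives the result.
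\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{necessary} shows that (1) implies (3).

Assume (3). Choose a finite subgroup $\Phi\subset G$ with $G/\Phi$ smooth and connected, and embed $\Phi$ in an abelian variety $B$. The group $(G\times B)/\Phi$ is an extension of $G/\Phi$ by $B$, and so it is smooth and connected. It is also an extension of $B/\Phi$ by $G$, and so it is admissible. In proving (2), we can therefore assume that $G$ is smooth and connected.

By Lemmas \ref{unipotent} and \ref{multiplicative}, no nonzero subgroup of $G_{k_s}$ is killed by all homomorphisms to Jacobians. By noetherian induction, there are finitely many homomorphisms $f_i\colon G_{k_s}\arrow\Pic^0_{X_i}$ whose kernels have zero intersection. The curves and homomorphisms are defined over a finite Galois extension $k_1$ of $k$. Let $Y_0=\prod_iR_{k_1/k}X_i$, and let $Y$ be its normalization, a geometrically integral normal projective variety. Over $k_s$, $Y_0$ is the product of the curves $X_i$ and their conjugates. By Galois descent, we have homomorphisms
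$$G\arrow\prod_iR_{k_1/k}\Pic^0_{X_i}\arrow\Pic_{Y_0}\arrow\Pic_Y.$$
Over $k_s$, the product of $X_i$ with smooth rational points of the other factors lies in the regular locus of $Y_0$, and so it lifts to $Y$. Restricting to this curve recovers $f_i$. So $G\arrow\Pic_Y$ has zero kernel, which proves (2).

Finally, assume (2). Since $G$ has finitely many components, its geometric points form a bounded family of numerically trivial line bundles $L$ on $Y_{\overline{k}}$. If $Y$ is a curve, we are done, and the case of a point is trivial. Suppose that $\dim(Y)\geq2$. Then $Y_{\overline{k}}$ has depth at least 2 at each closed point. By the Enriques--Severi--Zariski lemma \cite[Expos\'e XII]{SGA2}, for a hypersurface section $D$ of large degree we have $H^1(Y_{\overline{k}},L(-D))=0$ for all these $L$. Since $k$ is infinite, we can choose $D$ over $k$ to be normal \cite{Seidenberg} and geometrically integral \cite[Th\'eor\`eme 6.3]{Jouanolou}.

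If $L$ is trivial on $D_{\overline{k}}$, then $L$ has a nonzero section. Being numerically trivial on an integral variety, it is trivial. Also, $H^1(Y,O)\arrow H^1(D,O)$ is injective. So the kernel of $G\arrow\Pic_D$ has only one geometric point and has zero Lie algebra. Thus $G$ embeds in $\Pic_D$, and (1) follows by induction on the dimension.
\end{proof}

\section{Pseudo-abelian varieties in Jacobians}

A pseudo-abelian variety is commutative, and it has a canonical unipotent quotient whose kernel is an abelian variety \cite[Theorem 2.1]{Totaro}. It stays pseudo-abelian over $k_s$ \cite[Lemma 2.3]{Totaro}, and so it never contains $\Ga$, $\Gm$, or $\cV$. Thus it lies in a Jacobian exactly when it contains neither $\cN$ nor $\cM$ over $k_s$.

\begin{corollary}
\label{raynaud}
(1) A pseudo-abelian variety over $k$ whose unipotent quotient has dimension less than $p-1$ embeds in a Jacobian. So does a commutative wound unipotent group of dimension less than $p-1$.

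(2) Let $k'\neq k$ be a finite purely inseparable extension of $k$, and let $B\neq0$ be an abelian variety over $k'$. Then $R_{k'/k}B$ is not a subgroup of the Picard scheme of any geometrically integral normal projective variety over $k$.
\end{corollary}

\begin{proof}
The groups in (1) contain neither $\Ga$ nor $\Gm$ over $k_s$, and they have no affine subgroup of dimension $p-1$. So they are admissible. In (2), we can assume that $k$ is separably closed. Then $B$ contains $\alpha_p$ or $\mu_p$. Since $k'$ contains $l$, it follows that $R_{k'/k}B$ contains $\cN$ or $\cM$.
\end{proof}

Taking $B$ to be an elliptic curve over $l$ shows that the bound in (1) is sharp. There are two ways to repair a group that fails to embed. The first is to pass to a quotient with the same points.

\begin{corollary}
\label{minimal}
Let $G$ be a group over $k$ such that every rational map from an affine space to $G_{k_s}$ is constant; for example, a pseudo-abelian variety. There is a unique subgroup $I\subset G$ such that $I_{k_s}$ is an iterated extension of copies of $\cN$ and $\cM$, and $G/I$ embeds in a Jacobian.

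The map $G(k_s)\arrow(G/I)(k_s)$ is bijective. Every homomorphism from $G$ to the Picard scheme of a geometrically integral normal projective variety factors through $G/I$. If $G$ is a pseudo-abelian variety, so is $G/I$.
\end{corollary}

\begin{proof}
A nonconstant rational map from affine space would generate a nonzero smooth connected affine subgroup, and so pseudo-abelian varieties satisfy the hypothesis.

Suppose first that $k$ is separably closed. Every $\cN$-torsor or $\cM$-torsor over an extension field of $k$ has the form $\varphi(x)=g$, since $R\Ga$ and $R\Gm$ have no nontrivial torsors over fields. Such a torsor over $k$ has exactly one $k$-point. A torsor over $k(u_1,\ldots,u_n)$ acquires a point after the substitution $u_i=\varphi(u_{i0},\ldots,u_{i,p-1})$, because $g$ then lies in $k(u_{ij}^p)$.

Among the subgroups of $G$ that are iterated extensions of copies of $\cN$ and $\cM$, let $I$ have maximal dimension. Then $G/I$ contains neither $\cN$ nor $\cM$. By the previous paragraph, $G(k)=(G/I)(k)$, and every rational map from affine space to $G/I$ lifts to $G$ after composition with a dominant map of affine spaces. So such maps are constant, and $G/I$ is admissible.

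By Lemma \ref{five}, a subgroup $I$ with these properties is the smallest subgroup with admissible quotient. So it is unique, and for general $k$ it descends from $k_s$ to $k$. The statements about Picard schemes now follow from Theorem \ref{main}. Finally, a nonzero smooth connected affine subgroup of $G/I$ would have an affine inverse image in $G$ with infinitely many $k_s$-points. That is impossible if $G$ is pseudo-abelian.
\end{proof}

The second way is to pass to a covering. This works in much greater generality.

\begin{corollary}
\label{cover}
Let $G$ be a smooth connected commutative group over $k$. There is an \'etale isogeny $G'\arrow G$ with $G'$ a smooth connected subgroup of a Jacobian if and only if $G$ is torus-free.
\end{corollary}

\begin{proof}
The condition is necessary because Jacobians are torus-free. Conversely, write $G$ as an extension of a unipotent group $U$ by an abelian variety. Embed $U$ in a power $(W_n)^m$ of the group of Witt vectors of length $n$ \cite[V.1.2.5]{DG}. Let
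$$W=\{(x,y)\in W_n\times W_n:x-Fx=[t]F^{n+1}y\},$$
where $[t]$ is the Teichm\"uller representative. Projection to $y$ is a finite \'etale surjection $W\arrow W_n$.

The standard filtration of $W_n$ gives a filtration of $W$ with successive quotients $\{x-x^p=t^{p^i}y^{p^{n+1}}\}\subset(\Ga)^2$, for $0\leq i<n$. Put $e=n+1-i\geq2$ and $v=ty^{p^e}$. Replacing $x$ by $x+v+v^p+\cdots+v^{p^{i-1}}$ turns the $i$th quotient into
$$\{x-x^p=ty^{p^e}\}.$$
This is a smooth connected group of dimension 1. Over $l$, the same kind of substitution turns it into $\{x-x^p=t^{1/p}y^{p^{e-1}}\}$, which contains no $\Ga$, by comparison of leading coefficients. Since $\cV_l$ is a vector group, our group is neither $\Ga$ nor $\cV$, even over $k_s$. So it is admissible, and hence so is $W$.

Let $G'$ be the identity component of $G\times_{(W_n)^m}W^m$. It is an extension of a subgroup of $W^m$ by an abelian variety, and so it is admissible. Theorem \ref{main} applies.
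\end{proof}

The assumption that $[k:k^p]=p$ cannot be dropped from Corollary \ref{raynaud}(1).

\begin{example}
\label{higher}
Let $k$ be a field of characteristic $p\geq5$ with $p$-independent elements $a$ and $b$. Then the wound group $U=\{x+ax^p+by^p+z^p=0\}\subset(\Ga)^3$ has dimension $2<p-1$, but every homomorphism from $U$ to a Jacobian is zero.
\end{example}

\begin{proof}
We can assume that $k$ is separably closed. Let $X$ be a geometrically integral regular projective curve. Its function field $K$ is separable over $k$, and so $a$ and $b$ are $p$-independent in $K$. Totaro's computation in \cite[Example 9.7]{Totaro} uses only this independence, and it gives that $\Pic(U_K)=0$. So every line bundle on the regular scheme $U\times X$ is trivial over a nonempty open subset of $X$, and hence is pulled back from $X$.
\end{proof}

\begin{question}
Which groups embed in Jacobians over a field with $[k:k^p]>p$? And for $[k:k^p]=p$, which admissible groups are equal to $\Pic^0_Y$ for a regular projective variety $Y$, rather than just contained in it?
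\end{question}

\end{document}
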